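\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\Mb}{\langle M\rangle}
\newcommand{\hO}{\widehat\Omega}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[NESS for chains of any length]{Non-equilibrium steady states for energy cascade chains of any length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the non-equilibrium steady state (NESS) of the resonant nonlinear Schr\"odinger chain of Colliander, Keel, Staffilani, Takaoka and Tao with any number $n$ of modes. The two end modes are coupled to Gibbs-preserving heat baths at arbitrary temperatures, and the other $n-2$ modes follow the Hamiltonian dynamics. Out of equilibrium we require the coupling of one bath to decay once the total energy passes a threshold, which may be arbitrarily large. The steady state is unique, attracts at a stretched exponential rate, and carries a strictly positive flux from the hot bath to the cold one. For $n\ge6$ the rate is in general not exponential. The Lyapunov function solves a single Feynman--Kac equation on the whole phase space, whose solvability follows from an entropy dissipation inequality.
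\end{abstract}
\maketitle

\section{Introduction}

Wave turbulence theory predicts that a weakly nonlinear wave system, forced at one end of a range of frequencies and damped at the other, settles into a statistical steady state. In this state energy crosses the intermediate \emph{inertial range} at a constant rate \cite{Naz}. For the nonlinear Schr\"odinger equation (NLS) the prediction is usually approached through the wave kinetic equation and its Kolmogorov--Zakharov spectra; see \cite{DH,CDG} for rigorous results.

Hani, Li, Nahmod and Staffilani \cite{HLNS} proposed to construct the steady state itself, as an invariant measure of a forced and damped resonant reduction of the NLS. They did so for a chain of three modes, whose inertial range is a single mode. Their baths do not preserve a Gibbs measure, one temperature must be sufficiently large, and their convergence rate is polynomial. They identify two obstacles: \emph{overheating}, where energy accumulates in the interior, and \emph{freezing}, where an interior mode dies out and cuts the chain. They leave open the treatment of longer chains, of Gibbs-preserving baths, and of the flux. This paper addresses these three questions.

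\subsection{The reduced system}
The resonant NLS on $\mathbb T^2$ has invariant subspaces on which the Fourier coefficients take a common value $c_j$ on each of $n$ generations of frequencies \cite{CKSTT}. Write
\[
c_j=x_j+iy_j=\sqrt{I_j}\,e^{i\varphi_j},\qquad \theta_j=2(\varphi_{j+1}-\varphi_j),\qquad c_0=c_{n+1}=0 .
\]
The reduced equation is
\begin{equation}\label{toy}
\dot c_j=X_j(c):=-iI_jc_j+2i(c_{j-1}^2+c_{j+1}^2)\,\overline{c_j},\qquad 1\le j\le n .
\end{equation}
The vector field $X$ is divergence free. It conserves the total energy and the Hamiltonian,
\[
M=\sum_j I_j,\qquad H=\tfrac12M^2-\tfrac14\sum_jI_j^2+\sum_{j<n}I_jI_{j+1}\cos\theta_j ,
\]
and $M^2/(4n)\le H\le M^2$. Energy moves along the chain according to
\begin{equation}\label{current}
XI_j=J_{j-1}-J_j,\qquad J_j=4I_jI_{j+1}\sin\theta_j .
\end{equation}
The equation in \cite{HLNS} has the additional term $2iMc_j$. The substitution $c\mapsto e^{-2i\int M\dd t}c$ removes it, also in the presence of the baths below, and leaves the variables $I_j,\theta_j$ unchanged.

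\subsection{Statement of the result}
The index $a$ always ranges over $\{1,n\}$, and $\nabla_j,\dv_j$ act on $c_j\in\mathbb C=\mathbb R^2$. The bath at mode $a$ has a potential $\Phi_a=\alpha_aM+\beta_aH$ and a coupling strength $\gamma_a$. We study
\begin{equation}\label{sde}
\begin{aligned}
\dd c_j&=X_j\,\dd t,\qquad 2\le j\le n-1,\\
\dd c_a&=\big(X_a-\gamma_a\nabla_a\Phi_a+\nabla_a\gamma_a\big)\dd t+\sqrt{2\gamma_a}\,\dd B_a ,
\end{aligned}
\end{equation}
where $B_1,B_n$ are independent planar Brownian motions. The generator is
\[
\cL=X+\cL_1+\cL_n,\qquad \cL_au=e^{\Phi_a}\dv_a\big(\gamma_ae^{-\Phi_a}\nabla_au\big).
\]
There are two main examples. The choice $\Phi_a=M/T_a$ is white noise forcing with linear damping, as is customary in wave turbulence. The choice $\Phi_a=H/T_a$ is the Langevin bath at temperature $T_a$. We assume the following.

\smallskip
{\bf (B1)} $\gamma_n>0$ is constant, and either $\beta_n>0$, or $\beta_n=0$ and $\alpha_n>0$.

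{\bf (B2)} $\alpha_1,\beta_1$ are arbitrary real numbers, and $\gamma_1=\gamma_1(M)$ is smooth and strictly positive. Either
\begin{equation}\label{sat}
\gamma_1(s)+|\gamma_1'(s)|\le C(1+s)^{-4n-4}\qquad\text{for some }C<\infty,
\end{equation}
or $\Phi_1=\Phi_n$ and $\gamma_1$ is constant.
\smallskip

An interior mode that vanishes stays at zero, so the state space is
\[
\Omega=\{c\in\mathbb C^n:\ c_j\ne0\text{ for }2\le j\le n-1\}.
\]
Let $P^t$ denote the transition kernel of \eqref{sde}.

\begin{mainthm}\label{main}
Let $n\ge3$ and assume {\bf (B1)} and {\bf (B2)}. Then solutions of \eqref{sde} starting in $\Omega$ remain in $\Omega$ for all time, and the following hold.
\begin{itemize}
\item There is a unique invariant probability measure $\pi$ on $\Omega$. It has a smooth density and full support, and for some $\delta>0$,
\[
\int_\Omega e^{\delta M}\prod_{j=2}^{n-1}(1+I_j^{-\delta})\,\dd\pi<\infty .
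\]
\item There are a smooth function $\cV:\Omega\to[1,\infty)$ with compact sublevel sets and constants $C,\kappa>0$ such that
\[
\|P^t(c,\cdot)-\pi\|_{TV}\le C\,\cV(c)\exp\big(-\kappa\,t^{1/(4n+1)}\big),\qquad c\in\Omega,\ t\ge0 .
\]
\item The flux $\mathcal J=\pi(J_j)$ is the same for all $1\le j<n$. Let $\mathcal P=\pi(\cL_1H)$ be the rate at which the first bath supplies $H$. If $\Phi_1=\Phi_n$, then $\pi$ is the Gibbs measure $Z^{-1}e^{-\Phi_n}\dd c$. Otherwise
\[
(\alpha_n-\alpha_1)\,\mathcal J+(\beta_n-\beta_1)\,\mathcal P>0 .
\]
In particular, $T_1>T_n$ gives $\mathcal J>0$ in the first example and $\mathcal P>0$ in the second.
\end{itemize}
\end{mainthm}

In \cite{HLNS} the convergence for three modes is expected to be exponential. For long chains this fails, even with equal temperatures and constant couplings.

\begin{mainthm}\label{slow}
Let $n\ge6$, $\Phi_1=\Phi_n=H/T$, and let $\gamma_1,\gamma_n$ be constant. There is $C<\infty$ such that
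\[
\int_\Omega\|P^t(c,\cdot)-\pi\|_{TV}\,\pi(\dd c)\ge\exp(-Ct^{2/3}),\qquad t\ge1 .
\]
Consequently no bound $\|P^t(c,\cdot)-\pi\|_{TV}\le C(c)e^{-\kappa t}$ with $\kappa>0$ holds on $\Omega$.
\end{mainthm}

\subsection{Remarks on the result}
\begin{itemize}
\item Condition \eqref{sat} says that one of the baths, hot or cold, saturates at very high energy. It involves no smallness. For any $\gamma$ and $R$ one may take $\gamma_1=\gamma$ on $[0,R]$, so that both baths are the standard ones on $\{M\le R\}$. We do not know whether \eqref{sat} can be dropped when $\Phi_1\ne\Phi_n$; see Section \ref{discussion}. The baths of \cite{HLNS} are also adjusted at high interior energy, but differently, so Theorem \ref{main} does not literally contain their theorem.

\item The classical results on oscillator chains \cite{EPR,RBT} and the results on degenerate damping in \cite{BL} rest on rapid transfer of high energy to the damped sites. A long chain \eqref{toy} has no such property, because it carries stable compactly supported solutions of arbitrarily large energy. Such compactons are studied in \cite{PGCAK,MM,KMMK}, and the two-mode one is responsible for Theorem \ref{slow}. They play the role of the breathers in \cite{HM,CEP}. Our proof of Theorem \ref{main} does not need to classify them.

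\item We take from \cite{HLNS} the idea of obtaining a Lyapunov function from a Feynman--Kac equation, and of studying freezing through a broken chain. Our argument against freezing is a form of Furstenberg's criterion \cite{F}. It is inspired by the Fisher information identity of Bedrossian, Blumenthal and Punshon-Smith \cite{BBPS1}, which is applied to invariant subspaces in \cite{BBPS2}. The passage from measures on the boundary to a pointwise inequality is modeled on persistence theory \cite{HS,Ben}. Correcting an entropy by commutators is the basic idea of hypocoercivity \cite{Vil}, and the argument for the sign of the flux follows \cite{EPR2}.
\end{itemize}

\subsection{Organization of the paper}
Section \ref{prelim} recalls the general results we use. Section \ref{strategy} reduces the construction of $\cV$ to one pointwise inequality. We prove this inequality at high energy in Section \ref{high} and near broken chains in Section \ref{low}. Section \ref{proofs} completes the proofs, and the appendix solves the Feynman--Kac equation.

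\section{Probability preliminary}\label{prelim}

Consider a diffusion on an open set $D\subset\mathbb R^d$ with generator $L=Y_0+\sum_{i\ge1}Y_i^2$, where the $Y_i$ are smooth vector fields.

\medskip
{\bf A. Stochastic stability.} The following is a special case of \cite[Section 3]{DFG}.

\begin{thm}\label{DFG}
Suppose that the diffusion does not explode. Suppose there is a nonzero measure $\lambda$ such that, for each compact $K$ and each sufficiently large $t$, one has $P^t(x,\cdot)\ge\epsilon\lambda$ for all $x\in K$ and some $\epsilon=\epsilon(K,t)>0$. Let $V\ge1$ be smooth and satisfy
\[
LV\le-\kappa V(k+1+\log V)^{-k}+C\mathbf 1_{K}
\]
for some compact $K$ and $k,\kappa,C>0$. Then there is a unique invariant probability measure $\pi$, and $\|P^t(x,\cdot)-\pi\|_{TV}\le C'V(x)\exp(-\kappa't^{1/(k+1)})$ for some $C',\kappa'>0$.
\end{thm}

{\bf B. Hypoellipticity.} Let $\mathfrak m$ be the smallest $C^\infty(D)$-module of vector fields that contains the $Y_i$, $i\ge1$, and is closed under Lie brackets and under $[Y_0,\cdot]$. \emph{H\"ormander's condition} says that $\mathfrak m$ spans $\mathbb R^d$ at every point.

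\begin{thm}[\cite{Hor,IK}]\label{hor}
Under H\"ormander's condition, $L+q$ and $L^*+q$ are hypoelliptic for every smooth function $q$, and the diffusion has a transition density that is smooth on $(0,\infty)\times D\times D$.
\end{thm}

We check the condition for \eqref{sde}. The noise spans the directions of modes $1$ and $n$, and $Y_0-X$ lies in these directions. The fields $[\partial_{x_j},[\partial_{x_j},X]]$ and $[\partial_{x_j},[\partial_{y_j},X]]$ have components only at the modes $j-1,j,j+1$. Their components at $j\pm1$ are
\begin{equation}\label{brackets}
4i\,\overline{c_{j\pm1}}\qquad\text{and}\qquad-4\,\overline{c_{j\pm1}} .
\end{equation}
Starting from either end, we therefore gain the directions of one mode after another, as long as these modes are nonzero. So H\"ormander's condition holds on $\Omega$.

\medskip
{\bf C. Controllability.}

\begin{thm}[{\cite{Bon}, \cite[Chapter 4]{Jur}}]\label{control}
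Let $Z_0,\dots,Z_k$ be complete real-analytic vector fields on a connected manifold, whose Lie algebra has full rank everywhere. If the recurrent points of $Z_0$ are dense, then $\dot x=Z_0+\sum_{i\ge1}u_i(t)Z_i$ can be steered from any point to any other by piecewise constant controls.
\end{thm}

\section{Proof strategy}\label{strategy}

\subsection{Main idea: from entropy to a Feynman--Kac equation}
Set
\[
\Mb=1+M,\qquad w=\Mb^{-4n},\qquad \Psi=\Phi_1-\Phi_n,\qquad g=-\cL_1\Psi .
\]
We have $|\nabla_1\Phi_a|\le C\Mb^{3/2}$ and $|\Delta_1\Phi_a|\le C\Mb$. Hence in both cases of {\bf (B2)} the functions $\gamma_1,\gamma_1'$ are bounded and
\begin{equation}\label{gsmall}
|g|+\gamma_1|\nabla_1\Psi|+\gamma_1|\nabla_1\Psi|^2\le Cw/\Mb .
\end{equation}
For an $\mathbb R^2$-valued function $A$ let $\Div_aA=e^{\Phi_a}\dv_a(\gamma_ae^{-\Phi_a}A)$, so that $\cL_a=\Div_a\nabla_a$. For a density $f\ge0$ let $s_a=\nabla_a\log(fe^{\Phi_a})$ on $\{f>0\}$, and read $fs_a$ as $\nabla_af+f\nabla_a\Phi_a$ everywhere. Then
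\begin{equation}\label{ibp}
\cL^*f=-Xf+\sum_a\dv_a(\gamma_afs_a),\qquad \int f\Div_aA=-\int\gamma_af\,s_a\cdot A ,
\end{equation}
the second identity holding in the absence of boundary terms.

Given a function $G$ and a pair $A=(A_1,A_n)$, define
\[
Q[G,A]=\cL G+\sum_a\big(2\Div_aA_a-\gamma_a|A_a|^2\big)-g .
\]
This expression is concave in $(G,A)$. To see its meaning, let $m=e^{G-\Phi_n}$ and $\partial_tf=\cL^*f$. Completing a square gives, formally,
\[
-\frac{\dd}{\dd t}\int f\log\frac fm=\sum_a\int\gamma_a|s_a+A_a|^2f+\int Q[G,A]\,f .
\]
Thus $Q$ is a pointwise lower bound for the dissipation of relative entropy. We aim for the following property.

\smallskip
{\bf Assumption (Q).} There are smooth $G,A$ on $\Omega$ and $\kappa>0$ such that $G$ is bounded, $\sum_a(|\nabla_aG|^2+|A_a|^2)\le Cw$, and $Q[G,A]\ge3\kappa w$ outside a compact subset of $\Omega$.

\begin{thm}\label{FK}
Assume {\bf (Q)}, and let $\psi=e^{\delta M}\prod_{j=2}^{n-1}(1+I_j^{-\delta})$ with $\delta>0$ small. There are a smooth $\cV:\Omega\to[1,\infty)$ with compact sublevel sets, a compact $K\subset\Omega$, and $\kappa',C>0$ such that
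\[
\cL\cV\le-\kappa'(w\cV+\psi)+C\mathbf 1_K .
\]
\end{thm}

The proof is in the appendix. Sections \ref{high} and \ref{low} show that {\bf (Q)} always holds.

\subsection{Mechanism of energy transfer}
To describe broken chains we keep the phase of a mode even when its energy is zero. Let
\[
\hO=\mathbb C\times\big([0,\infty)\times\mathbb S^1\big)^{n-2}\times\mathbb C,\qquad\partial\Omega=\hO\setminus\Omega ,
\]
with coordinates $c_1$, $(I_j,\varphi_j)_{1<j<n}$ and $c_n$. Smoothness on $\hO$ means smoothness up to the boundary. The coefficients of $\cL$ are smooth on $\hO$. For interior $j$ so is $XI_j/I_j$, and $|XI_j/I_j|\le4M$. The sublevel sets of $M$ are compact in $\hO$.

\emph{High-energy setting.} Starting from the bath at mode $n$, one can act on every mode up to the first very small one. If there is such a mode, dilating it increases Gibbs volume. If there is none and $M$ is large, contracting all the modes increases Gibbs volume. Commutators with $X$ convert either motion into a lower bound on $Q$, at the cost of a power of $M$.

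\emph{Low-energy setting.} At bounded energy the term $g$ is not small, and this gain is not enough. However, the two end pieces of a broken chain form an autonomous system, whose own entropy production cancels $g$ exactly. The vanishing mode then adds a strictly positive contribution.

\section{Dissipation of high energy}\label{high}

\begin{thm}\label{thmhigh}
There are smooth $G^0,A^0$ on $\hO$ and a compact $K_0\subset\Omega$ such that $G^0$ is bounded, $\sum_a(|\nabla_aG^0|^2+|A^0_a|^2)\le Cw/\Mb$, and
\[
\cL G^0+2\sum_a\Div_aA^0_a\ge w/2\qquad\text{on }\hO\setminus K_0 .
\]
\end{thm}

\subsection{Moving a divergence to the end of the chain}
The linear fields $x_j\partial_{x_j}$, $x_j\partial_{y_j}$, $y_j\partial_{x_j}$, $y_j\partial_{y_j}$, $1\le j\le n$, are smooth on $\hO$. Let $S^p$ be the set of smooth $u:\hO\to\mathbb C$ such that, for every finite (possibly empty) product $Z$ of these fields,
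\[
|Zu|\le C_Z\Mb^p,\qquad|\nabla_1Zu|+|\nabla_nZu|\le C_Z\Mb^{p+1/2}.
\]
The product and chain rules give the following facts.
\begin{enumerate}
\item $S^pS^q\subset S^{p+q}$, $\Mb^p\in S^p$, $c_j^2,I_j\in S^1$, and $H\in S^2$. For interior $j$, $e^{\pm2i\varphi_j}\in S^0$.
\item $XS^p\subset S^{p+1}$, because $X$ is a combination of the linear fields with coefficients in $S^1$.
\item If $\chi$ is smooth and constant near $0$ and near $\infty$, then $\chi(I_j\Mb)\in S^0$ for every $j$.
\item If $u\in S^p$ is supported where $I_j\Mb\ge\epsilon>0$, then $u/c_j^2\in S^{p+1}$ and $ue^{\pm2i\varphi_j}\in S^p$. This includes $j=1,n$, since $|c_j|^{-1}\le C\Mb^{1/2}$ on the support.
\end{enumerate}

For a complex function $\eta$, let $E_j(\eta)$ be the real vector field whose only component is $\dot c_j=\eta c_j$. Thus $D_j:=E_j(1/2)=I_j\partial_{I_j}$, and $\dv D_j=1$. Call $\eta$ \emph{admissible at $j$} if, on its support, $I_i\Mb$ is bounded below by a positive constant for all $i>j$, and also for $i=1$ when $j=1$. For a vector field $Y$ write $\dv_\Phi Y=\dv Y-Y\Phi$.

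\begin{lem}\label{transport}
Let $\Phi=\Phi_n$ or $\Phi=0$, and let $\eta\in S^p$ be admissible at $j$. There are a real $G\in S^{p+2(n-j)+1}$ and $\eta_*\in S^{p+2(n-j)}$, both supported in $\supp\eta$, such that
\[
\dv_\Phi E_j(\eta)=XG+\dv_\Phi E_n(\eta_*)\qquad\text{on }\hO .
\]
\end{lem}

\begin{proof}
We use downward induction on $j$; the case $j=n$ is trivial. In the local coordinates $\log c_i$, the field $E_i(\zeta)$ has the single component $\zeta$, and $X$ has the components
\[
\xi_k=-iI_k+2i(c_{k-1}^2+c_{k+1}^2)e^{-2i\varphi_k}.
\]
Hence $[X,E_{j+1}(\zeta)]$ has the component $-4i\zeta c_{j+1}^2e^{-2i\varphi_k}$ at $k=j$ and $k=j+2$, the component $X\zeta-E_{j+1}(\zeta)\xi_{j+1}$ at $j+1$, and no others. Put
\begin{gather*}
\zeta=\frac{\eta\,e^{2i\varphi_j}}{4i\,c_{j+1}^2}\in S^{p+1},\qquad\zeta''=-\eta\,e^{2i(\varphi_j-\varphi_{j+2})}\in S^p,\\
\zeta'=X\zeta+2iI_{j+1}\re\zeta-4(c_j^2+c_{j+2}^2)e^{-2i\varphi_{j+1}}\im\zeta\in S^{p+2}.
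\end{gather*}
Then
\[
E_j(\eta)=-[X,E_{j+1}(\zeta)]+E_{j+1}(\zeta')+E_{j+2}(\zeta''),
\]
where the last term is absent if $j=n-1$. Since $\dv_\Phi X=0$, we have $\dv_\Phi[X,Y]=X\dv_\Phi Y$ for every $Y$. So the first term contributes $-\dv_\Phi E_{j+1}(\zeta)\in S^{p+3}$ to $G$. The functions $\zeta'$ and $\zeta''$ are supported in $\supp\eta$, hence admissible at $j+1$ and $j+2$, and the induction hypothesis applies to them. The identity extends to $\hO$ by continuity.
\end{proof}

\subsection{Proof of Theorem \ref{thmhigh}}
For small $\epsilon>0$ choose a smooth $\chi:[0,\infty)\to[0,1]$ that vanishes near $0$, equals $1$ on $[\epsilon,\infty)$, and satisfies $|s\chi'(s)|\le\epsilon$. Let $\chi_j=\chi(I_j\Mb)$ and $\Pi_j=\prod_{i>j}\chi_i$, so that $\sum_{j\ge2}(1-\chi_j)\Pi_j=1-\Pi_1$. Define
\[
Y=w\sum_{j=2}^n(1-\chi_j)\Pi_jD_j-w\,\Pi_1\big(\chi_1D_1+D_2+\dots+D_n\big).
\]
For any real function $b$,
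\[
w^{-1}\dv_{\Phi_n}(wbD_j)=b\,(1-D_j\Phi_n)+D_jb-4n\,b\,I_j/\Mb .
\]
We have $|D_j\chi_i|\le2\epsilon$ for all $i,j$. We also have $|D_j\Phi_n|\le CI_j\Mb$, so $|D_j\Phi_n|+I_j/\Mb\le C\epsilon$ wherever $\chi_j\ne1$. In the contracting terms $b\le0$, and the last summand is nonnegative. Finally $\sum_jD_j\Phi_n=\alpha_nM+2\beta_nH$. Together these give
\[
w^{-1}\dv_{\Phi_n}Y\ge(1-\Pi_1)+\Pi_1(\alpha_nM+2\beta_nH-n)-C\epsilon ,
\]
with $C$ independent of $\epsilon$. Fix $\epsilon$ with $C\epsilon\le1/2$. By {\bf (B1)} there is $R_0$ such that $\alpha_nM+2\beta_nH-n\ge1$ for $M\ge R_0$. Then $\dv_{\Phi_n}Y\ge w/2$ outside the set $K_0=\{M\le R_0\}\cap\supp\Pi_1$, which is compact in $\Omega$.

The coefficient of $D_j$ in $Y$ lies in $S^{-4n}$ and is admissible at $j$. By Lemma \ref{transport},
\[
\dv_{\Phi_n}Y=XG^0+\Div_n(\eta_*c_n/\gamma_n),\qquad G^0\in S^{-2n-1},\quad\eta_*\in S^{-2n-2}.
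\]
The right side equals $\cL G^0+2\sum_a\Div_aA_a^0$ for
\[
A^0_1=-\tfrac12\nabla_1G^0,\qquad A^0_n=\tfrac12\big(\eta_*c_n/\gamma_n-\nabla_nG^0\big).
\]
Both $|\nabla_aG^0|$ and $|A_a^0|$ are at most $C\Mb^{-2n-1/2}$, as required. \qed

\section{Recovery of low energy}\label{low}

\subsection{Main conclusion based on the broken system}
The next proposition rules out freezing. It is proved in Sections \ref{partI} and \ref{partII}.

\begin{prop}\label{nofreeze}
Let $\nu$ be a nonnegative measure on $\partial\Omega$ with $\nu(w)<\infty$. If $\nu(Q[G,A])\le0$ for all smooth compactly supported $G,A$ on $\hO$, then $\nu=0$.
\end{prop}

\begin{thm}\label{thmQ}
Assumption {\bf (Q)} holds.
\end{thm}

\begin{proof}
For $\tau\ge0$ and smooth compactly supported $G,A$ on $\hO$, set
\[
q_{\tau,G,A}=\frac\tau2+\frac1w\Big(\cL G+\sum_a\big(2\Div_aA_a-\gamma_a|\tau A_a^0+A_a|^2\big)-g\Big).
\]
By Theorem \ref{thmhigh},
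\begin{equation}\label{Qq}
Q[\tau G^0+G,\tau A^0+A]\ge w\,q_{\tau,G,A}\qquad\text{outside }K_0 .
\end{equation}
By the same theorem and \eqref{gsmall}, $q_{\tau,G,A}\to\tau/2$ as $M\to\infty$. So $q_{\tau,G,A}$ is continuous on the one-point compactification of $\hO$, and in particular on the compact set $\Sigma=\partial\Omega\cup\{\infty\}$.

Suppose that none of these functions is strictly positive on $\Sigma$. They are concave in $(\tau,G,A)$, so the functions in $C(\Sigma)$ lying below one of them form a convex set. This set misses the open cone of strictly positive functions. By the Hahn--Banach theorem there is a probability measure $\lambda$ on $\Sigma$ with $\lambda(q_{\tau,G,A})\le0$ for all $\tau,G,A$. Taking $\tau=0$, we see that $\nu=w^{-1}\lambda|_{\partial\Omega}$ satisfies the hypothesis of Proposition \ref{nofreeze}. So $\lambda$ is the point mass at $\infty$. Taking $\tau=1$ now gives $1/2\le0$, a contradiction.

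Hence some $q_{\tau,G,A}$ is at least $4\kappa>0$ on $\Sigma$. By continuity it is at least $3\kappa$ outside a compact subset of $\Omega$. By \eqref{Qq}, the pair $(\tau G^0+G,\tau A^0+A)$ satisfies {\bf (Q)}.
\end{proof}

\subsection{Results for the broken system, Part I: entropy balance}\label{partI}
Let $F_{k,l}\subset\partial\Omega$ be the set on which the first and last vanishing interior modes are $k$ and $l$, where $2\le k\le l\le n-1$. Call the modes $j<k$ and $j>l$ \emph{active}, and collect them in a vector $z$. It ranges over the open set $\Omega^b$ where the active interior modes are nonzero. On $F_{k,l}$ the trapped energy $\mu=\sum_{k\le j\le l}I_j$ satisfies $X\mu=0$.

For fixed $(k,l,\mu)$ the active modes evolve autonomously, and we call this the \emph{broken system}. Its generator $\cL^b$ has the same form as $\cL$, with the following conventions:
\begin{itemize}
\item $X$ is given by \eqref{toy} for the active modes, with $c_k=c_l=0$;
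\item $M=\mu+|z|^2$;
\item in $H-\frac12M^2$ we keep only the terms made of active modes.
\end{itemize}
The omitted terms do not depend on $c_1$ or $c_n$, so $\cL_a$ and $g$ are unchanged. The field $X$ is still divergence free and conserves $M$ and $H$. By \eqref{brackets}, applied from both ends, $\cL^b$ satisfies H\"ormander's condition on $\Omega^b$.

\begin{lem}\label{balance}
Let $f\ge0$ be a smooth solution of $(\cL^b)^*f=0$ on $\Omega^b$, or of $\cL^*f=0$ on $\Omega$. If $\int wf<\infty$, then
\[
\sum_a\int\gamma_a|s_a|^2f=\int gf .
\]
\end{lem}

\begin{proof}
Write $f=u\rho$ with $\rho=e^{-\Phi_n}$. By {\bf (B1)}, all polynomials are $\rho$-integrable. On $\{f>0\}$ we have $\nabla_au/u=s_a-\nabla_a(\Phi_a-\Phi_n)$.

We test the equation against a truncated logarithm of $u$. For $\omega\in C_c^\infty(0,\infty)$ with $0\le\omega\le1$, let
\[
\vartheta(u)=-\int_u^\infty\omega(v)\frac{\dd v}{v},\qquad\Theta(u)=\int_0^u\vartheta(v)\,\dd v .
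\]
Both $\Theta(u)$ and $u\vartheta(u)$ are bounded. Fix $\sigma\in C_c^\infty([0,\infty))$ with $0\le\sigma\le1$ and $\sigma=1$ near $0$. Let
\[
\sigma_R=\sigma(M/R)\prod_j\sigma\big(1/(RI_j)\big),
\]
the product being over the active interior modes (all interior modes in the case of $\Omega$). As $R\to\infty$, the functions $\Mb^{-1}X\sigma_R$, $\nabla_a\sigma_R$ and $\Delta_a\sigma_R$ tend to zero pointwise and boundedly.

Multiply the equation by $\vartheta(u)\sigma_R$ and integrate by parts. Using
\[
\vartheta(u)fs_a=\rho\nabla_a\Theta(u)+\rho\,u\vartheta(u)\nabla_a(\Phi_a-\Phi_n),
\]
we obtain
\begin{multline*}
\int\sigma_R\,\omega(u)\Big(\sum_a\gamma_a|s_a|^2-\gamma_1s_1\cdot\nabla_1\Psi\Big)f\\
=\int\Theta(u)\Big(\rho X\sigma_R+\sum_a\dv_a(\gamma_a\rho\nabla_a\sigma_R)\Big)-\int\gamma_1\rho\,u\vartheta(u)\,\nabla_1\Psi\cdot\nabla_1\sigma_R .
\end{multline*}
The right side tends to zero by dominated convergence. By \eqref{gsmall}, $\gamma_1|s_1\cdot\nabla_1\Psi|\le\frac12\gamma_1|s_1|^2+Cw$. Let $R\to\infty$ and then $\omega\uparrow1$. Fatou's lemma shows that $\sum_a\int\gamma_a|s_a|^2f<\infty$. Dominated convergence in the same limits then gives
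\[
\sum_a\int\gamma_a|s_a|^2f=\int\gamma_1f\,s_1\cdot\nabla_1\Psi .
\]
Finally apply \eqref{ibp} with $A=\sigma_R\nabla_1\Psi$ and let $R\to\infty$, using \eqref{gsmall}. The last integral is $-\int f\cL_1\Psi=\int gf$.
\end{proof}

\subsection{Results for the broken system, Part II: proof of Proposition \ref{nofreeze}}\label{partII}
Suppose that $\nu\ne0$. Test functions below are smooth and compactly supported on $\hO$.

\smallskip
\emph{Step 1: stationarity and Fisher information.} Take $A=0$ and multiply $G$ by arbitrary real constants. This shows that $\nu(\cL G)=0$. Taking $G=0$ shows that $A\mapsto\nu(\Div_aA)$ is bounded on $L^2(\gamma_a\nu)$. By the Riesz theorem there are $\mathbb R^2$-valued $v_a\in L^2(\gamma_a\nu)$ such that, for all test functions,
\begin{equation}\label{weak}
\nu(\cL G)=0,\qquad\nu(\Div_aA)=-\nu(\gamma_av_a\cdot A).
\end{equation}
Letting $A_a\to-v_a$ in $L^2(\gamma_a\nu)$ in the hypothesis gives
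\begin{equation}\label{fisher}
\sum_a\nu(\gamma_a|v_a|^2)\le\nu(g).
\end{equation}

\emph{Step 2: reduction to one broken system.} For interior $j$, with $\sigma$ as above,
\[
\cL\big(G\,\sigma(I_j/\epsilon)\big)=\sigma(I_j/\epsilon)\,\cL G+G\,\frac{XI_j}{I_j}\cdot\frac{I_j}{\epsilon}\,\sigma'(I_j/\epsilon).
\]
As $\epsilon\to0$, this converges boundedly to $\mathbf 1_{\{I_j=0\}}\cL G$. So the first identity in \eqref{weak} survives multiplication of $\nu$ by $\mathbf 1_{\{I_j=0\}}$. By iteration and subtraction it survives multiplication by $\mathbf 1_{F_{k,l}}$. We may multiply further by any smooth function of $\mu$, because $X\mu=0$ on $F_{k,l}$ and $\nabla_a\mu=0$. The second identity survives the same operations, with the same $v_a$, since none of these factors depends on $c_1$ or $c_n$.

Disintegrate the finite measure $w\nu$ with respect to $(k,l,\mu)$, and divide the components by $w$. Using a countable dense family of test functions, we find that almost every component satisfies \eqref{weak}. The inequality \eqref{fisher} holds on average, so it holds for a set of components of positive measure. We may therefore assume that $\nu\ne0$ satisfies \eqref{weak} and \eqref{fisher} and is carried by one set $F=F_{k,l}\cap\{\mu=\text{const}\}$.

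\smallskip
\emph{Step 3: the active modes use up all the Fisher information.} On $F$ the non-active variables range over a compact set, so we may use test functions in $C_c^\infty(\Omega^b)$ that depend on $z$ alone. The $z$-marginal of $\nu$ is thus annihilated by $(\cL^b)^*$. By Theorem \ref{hor} it has a smooth density $f$, and $\int wf<\infty$.

By \eqref{weak} and \eqref{ibp}, the conditional expectation of $v_a$ given $z$ is $s_a=\nabla_a\log(fe^{\Phi_a})$. Lemma \ref{balance} and \eqref{fisher} give
\[
\sum_a\nu\big(\gamma_a|v_a-s_a|^2\big)=\sum_a\nu(\gamma_a|v_a|^2)-\nu(g)\le0 .
\]
Hence $v_a=s_a(z)$ almost everywhere with respect to $\nu$.

\smallskip
\emph{Step 4: a measure with too many symmetries.} Let $U=\{f>0\}\subset\Omega^b$ and $\tilde\nu=\nu/f(z)$. We claim that every test function $\phi$ supported in $\{z\in U\}$ satisfies
\begin{equation}\label{rigid}
\tilde\nu(\nabla_a\phi)=0,\qquad\tilde\nu(X\phi)=0 .
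\end{equation}
For the first identity take $A=\phi\,e/(\gamma_af)$ in \eqref{weak}, with $e\in\mathbb R^2$. Then $\Div_aA=e\cdot(\nabla_a\phi-\phi s_a)/f$, and the terms containing $s_a$ and $v_a$ cancel by Step 3. For the second take $G=\phi/f$. On $F$ we have
\[
f\cL G=G\,(\cL^b)^*f+X(fG)+\sum_a\dv_a\big(\gamma_a(f\nabla_aG-Gfs_a)\big).
\]
Integrate against $\tilde\nu$. The left side gives zero by \eqref{weak}. The first term on the right vanishes, and the last gives zero by the identity just proved. This establishes \eqref{rigid}.

Now let $\eta\ge0$ be any test function supported in $\{z\in U,\ c_n\ne0\}$. It is admissible at $l$. Lemma \ref{transport} with $\Phi=0$ gives
\[
\eta+I_l\partial_{I_l}\eta=\dv(\eta D_l)=XG+\dv_n(\eta_*c_n),
\]
with $G$ and $\eta_*$ smooth and supported in $\supp\eta$. Since $I_l=0$ on $F$, \eqref{rigid} yields $\tilde\nu(\eta)=0$. So $\nu$ vanishes on $\{z\in U,\ c_n\ne0\}$. This set carries all of $\nu$, because the marginal of $\nu$ is $f\,\dd z$. Thus $\nu=0$, a contradiction. \qed

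\section{Proof of the main theorems}\label{proofs}

Theorems \ref{thmQ} and \ref{FK} provide $\cV$. It has compact sublevel sets in $\Omega$ and $\cL\cV\le C$, so the process does not leave $\Omega$ in finite time.

\subsection{Accessibility of the small set}

\begin{lem}\label{small}
System \eqref{sde} satisfies the minorization hypothesis of Theorem \ref{DFG}. Every nonempty open subset of $\Omega$ is reached from every point with positive probability at some time.
\end{lem}

\begin{proof}
The field $X$ is complete on the connected set $\Omega$, and it preserves volume and $M$. Its recurrent points are dense by Poincar\'e's theorem. By \eqref{brackets} and Theorem \ref{control}, equation \eqref{toy} with additive controls at modes $1$ and $n$ is controllable on $\Omega$. The noise in \eqref{sde} is nondegenerate in these directions, and the bath drifts lie in them. The support theorem \cite{SV} gives the second assertion.

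The transition density is continuous, so it is bounded below by a positive constant on some open product set $\mathcal I\times U\times U'$, with $\mathcal I$ an interval of times. Let $\lambda$ be Lebesgue measure on $U'$. The functions $P^s(\cdot,U)$ are lower semicontinuous, so there is $s$ with $\int P^s(c,U)\lambda(\dd c)>0$. By concatenation, $P^t(c,\cdot)\ge\epsilon_k\lambda$ for $c\in U$ and $t\in k\mathcal I+(k-1)s$. These intervals cover a half-line. Finally, any compact set is covered by finitely many open sets, on each of which some $P^{s_i}(\cdot,U)$ is bounded below. The first assertion follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
At each point either $\psi\ge\cV$, or $M\le\delta^{-1}\log\cV$. In both cases
\[
w\cV+\psi\ge\kappa\cV(4n+1+\log\cV)^{-4n}
\]
for a fixed $\kappa>0$. Theorems \ref{FK} and \ref{DFG} and Lemma \ref{small} now give the existence and uniqueness of $\pi$ and the rate of convergence.

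By Dynkin's formula, $\kappa'\int_0^tP^s\psi(c)\,\dd s\le\cV(c)+Ct$. Truncating $\psi$ and letting $t\to\infty$ gives $\pi(\psi)<\infty$. The density $f$ of $\pi$ is smooth by Theorem \ref{hor}, and $\pi$ has full support by Lemma \ref{small}.

Since $\pi$ has exponential moments, $\pi(\cL I_j)=0$ for all $j$. By \eqref{current},
\[
\pi(\cL_1M)=\pi(J_1)=\dots=\pi(J_{n-1}).
\]
Lemma \ref{balance} then gives
\[
(\alpha_n-\alpha_1)\mathcal J+(\beta_n-\beta_1)\mathcal P=\pi(g)=\sum_a\int\gamma_a|s_a|^2f\ge0 .
\]
Suppose this quantity is zero, as it is when $\Phi_1=\Phi_n$. Then $\nabla_a(fe^{\Phi_a})=0$ for both $a$, and $\cL^*f=0$ reduces to $Xf=0$. So $fe^{\Phi_n}$ is annihilated by $X$, by $\nabla_n$, and by all their brackets. By \eqref{brackets} it is constant on the dense connected set $\Omega\cap\{c_1\ne0\}$. Hence $f=Z^{-1}e^{-\Phi_n}$. It follows that $\nabla_1\Psi\equiv0$, which forces $\Phi_1=\Phi_n$. \qed

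\subsection{Proof of Theorem \ref{slow}}
In this proof all sums involve interior modes only. Let $M'=\sum I_j$ and
\[
W=\tfrac38M'^2-\tfrac14\sum I_j^2+\sum I_jI_{j+1}\cos\theta_j .
\]
Both would be conserved if $c_1$ and $c_n$ were zero, and the baths do not act on them. Expanding the square shows that
\[
W=\tfrac18\Big(\sum(-1)^jI_j\Big)^2+\sum I_jI_{j+1}(1+\cos\theta_j)+\sum_{k\ge j+2}\frac{3-(-1)^{k-j}}{4}\,I_jI_k ,
\]
a sum of nonnegative terms. For large $R$ consider the trap
\[
\mathcal T=\{W<1,\ I_3>R/2,\ I_4>R/2,\ M'<3R\},
\]
and let $\tau$ be the exit time from it. On its closure,
\[
\sum_{j\ne3,4}I_j\le4W/R,\qquad|I_3-I_4|\le4 .
\]
Since $n\ge6$, this gives $I_2+I_{n-1}\le4W/R$. The end modes enter the interior equations only through the terms $2ic_1^2\overline{c_2}$ and $2ic_n^2\overline{c_{n-1}}$, and $|\nabla_jW|\le CM'|c_j|$. Therefore, in $\mathcal T$,
\begin{equation}\label{trap}
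|XW|\le C(I_1+I_n)W,\qquad|XM'|\le C(I_1+I_n)W/R .
\end{equation}
Moreover $\partial H/\partial I_a\ge I_3+I_4\ge R$ in $\mathcal T$, so
\[
\cL I_a=XI_a+4\gamma_a\Big(1-\frac{I_a}{T}\frac{\partial H}{\partial I_a}\Big)\le C-RI_a/C .
\]

Start the process in
\[
\mathcal S=\{W\le e^{-R^2},\ |I_3-R|\le1,\ |I_4-R|\le1,\ I_1+I_n\le1\},
\]
and let $\Xi=\int_0^{t\wedge\tau}(I_1+I_n)\,\dd s$. Dynkin's formula gives $\mathbb E\,\Xi\le C(1+t)/R$. Suppose $\Xi\le\kappa R^2$ with $\kappa$ small. Then \eqref{trap} gives $W\le e^{-R^2/2}$ and $|M'-2R|\le4$ up to time $t\wedge\tau$. Thus $I_3,I_4=R+O(1)$ at that time, and $\tau>t$. By Markov's inequality, $\mathbb P(\tau\le t)\le C(1+t)/R^3$.

Choose $R=C_0t^{1/3}$ with $C_0$ large. Then $P^t(c,\mathcal T)\ge1/2$ for $c\in\mathcal S$, while $\pi(\mathcal T)\le1/4$. The integral in the theorem is therefore at least $\pi(\mathcal S)/4$.

The set $\mathcal S$ contains all points with
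\begin{gather*}
|I_3-R|\le\tfrac12,\qquad I_1,I_n\le\tfrac12,\qquad|I_4-I_3|\le e^{-R^2},\\
1+\cos\theta_3\le e^{-2R^2},\qquad I_j\le e^{-2R^2}\ \text{ for the other interior }j .
\end{gather*}
So its volume is at least $e^{-CR^2}$. Since $H\le CR^2$ on $\mathcal S$ and $\pi$ is the Gibbs measure, $\pi(\mathcal S)\ge e^{-CR^2}$. This proves the lower bound.

A pointwise exponential bound would make the time-one chain geometrically ergodic. The integral would then decay exponentially along the integers by \cite[Theorem 2.1]{NT}, which is impossible. \qed

\section{Discussion and future work}\label{discussion}

The main question left open is whether \eqref{sat} can be removed at unequal temperatures. The argument against freezing uses it only for integrability. At high energy, however, it is what makes $g$ smaller than the gain $w$. Without it one would have to show that heat passing through a large localized structure cannot pump energy into that structure, in the manner of a heat engine. We have neither a proof nor a counterexample.

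The optimal exponent in the rate of convergence is also unknown. Finally, our constants depend on $n$ and come in part from a separation argument. They do not describe the flux or the profile $\pi(I_j)$ as $n\to\infty$. A comparison with the Kolmogorov--Zakharov spectra would require such estimates for the steady states constructed here.

\appendix
\section{Proof of Theorem \ref{FK}}

Take $G,A,\kappa$ from {\bf (Q)}. Write $Q=Q[G,A]$ and $m=e^{G-\Phi_n}$. Choose $0\le b\in C_c^\infty(\Omega)$ with $Q\ge3\kappa w-b$ on $\Omega$.

\smallskip
\emph{Step 1: dissipativity in $L^r(m)$.} Let $\mathcal O$ be a smooth domain with compact closure in $\Omega$. Let $u\in C^2(\overline{\mathcal O})$ vanish on $\partial\mathcal O$, and let $r\ge4$. Put $f=u_+^rm$, and $\ell=\log(f/m)=r\log u$ on $\{u>0\}$. On this set,
\[
r\,u^{r-1}(\cL u)\,m=f\cL\ell+\frac1r\sum_a\gamma_a|\nabla_a\ell|^2f .
\]
The function $f$ is $C^2$ and vanishes, with its first two derivatives, wherever $u\le0$. So we may integrate by parts without boundary terms. Since $\ell=\log(fe^{\Phi_a})-(\Phi_a-\Phi_n)-G$, identity \eqref{ibp} gives
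\[
\int f\cL\ell=-\sum_a\int\gamma_a|s_a|^2f+\int(g-\cL G)f=-\sum_a\int\gamma_a|s_a+A_a|^2f-\int Qf .
\]
By {\bf (Q)} and \eqref{gsmall}, $\gamma_a|\nabla_a\ell|^2\le2\gamma_a|s_a+A_a|^2+C_1w$, with $C_1$ independent of $r$, $u$ and $\mathcal O$. Fix $r\ge4$ with $2C_1/r\le\kappa$. Then the Feynman--Kac operator $\mathcal K=\cL+(\kappa w-b)/r$ satisfies
\begin{equation}\label{diss}
\int u_+^{r-1}(\mathcal Ku)\,m\le-\frac\kappa r\int w\,u_+^r\,m .
\end{equation}

\emph{Step 2: solving $\mathcal Ku=-\psi$.} Since $G$ is bounded, {\bf (B1)} allows us to choose $\delta>0$ so small that
\[
\int_\Omega\psi^rw^{1-r}m<\infty .
\]
For $\epsilon>0$ the operator $\mathcal K_\epsilon=\mathcal K+\epsilon m^{-1}\dv(m\nabla\,\cdot\,)$ is uniformly elliptic on $\mathcal O$, and it also satisfies \eqref{diss}. Applying \eqref{diss} to $\pm u$ shows that its Dirichlet problem has trivial kernel. By the Fredholm alternative \cite[Theorem 6.15]{GT}, there is $u\in C^2(\overline{\mathcal O})$ with $\mathcal K_\epsilon u=-\psi$ in $\mathcal O$ and $u=0$ on $\partial\mathcal O$.

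Applying \eqref{diss} to $-u$ gives $u\ge0$. Applying it to $u$ and using H\"older's inequality gives
\[
\int_{\mathcal O}w\,u^rm\le(r/\kappa)^r\int_\Omega\psi^rw^{1-r}m .
\]
Let $\epsilon\to0$ and $\mathcal O\uparrow\Omega$ along a sequence, and take a weak limit in $L^r(wm)$. We obtain a distribution solution $u\ge0$ of $\mathcal Ku=-\psi$ on $\Omega$. It is smooth by Theorem \ref{hor}. With $K=\supp b$,
\[
\cL u\le-\frac\kappa r\,wu-\psi+C\mathbf 1_K .
\]

\emph{Step 3: compact sublevel sets.} The function $N=M+\sum_{j=2}^{n-1}\log(1+1/I_j)$ has compact sublevel sets in $\Omega$, and $|\cL N|\le C\Mb^2$. Hence $1+N+|\cL N|\le C\psi$. For small $\epsilon_0>0$, the function $\cV=1+u+\epsilon_0N$ has the required properties. \qed

\end{document}
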